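\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\OS}{\Omega_S}
\newcommand{\cOS}{\overline{\Omega_S}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cK}{\mathcal K}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\title{Global weak solutions to a 3D/3D fluid-structure interaction problem with contact: the range $\gamma>3/2$ and the structure of the defect measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a second-gradient viscoelastic solid immersed in a compressible viscous fluid with pressure $\rho^\gamma$. The solid may touch itself and the container. We construct global weak solutions, with a defect measure on the self-contact set only, for every $\gamma>3/2$, every Lipschitz solid and every bounded open container. The earlier result required $\gamma>12/7$ and $C^{1,\alpha}$ boundaries. For solids with $C^{1,1}$ boundary we prove that cusps of the fluid domain do not by themselves make the pressure concentrate. The defect is a tangential stress, bounded by the concentration of elastic energy, and it vanishes whenever the approximate deformations converge strongly. Two examples show that both kinds of concentration can occur along exact solutions, and that the class of solutions without defect is not weakly closed.
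\end{abstract}

\section{Introduction}
\subsection{Problem definition}
Let the container $\Omega\subset\R^3$ be a bounded open set, and let the reference configuration $\OS\subset\R^3$ of the solid be a bounded Lipschitz domain. Fix $T>0$ and $q>3$. The admissible deformations are
\[
\mathcal E:=\{\eta\in W^{2,q}(\OS;\R^3):\ \eta\text{ is injective on }\OS,\ \eta(\OS)\subset\Omega,\ \det\nabla\eta>0\text{ on }\cOS\},
\]
and the fluid occupies $\Omega_F^\eta:=\Omega\setminus\eta(\cOS)$. The unknowns are the deformation $\eta(t)\in\mathcal E$, the fluid density $\rho$ and the velocity $u$. We write $Q_T:=(0,T)\times\Omega$, $Q_S:=(0,T)\times\OS$ and
\[
Q_F^\eta:=\{(t,y)\in Q_T: y\in\Omega_F^{\eta(t)}\},\qquad
\cK:=\{(t,y)\in Q_T: y\text{ has at least two }\eta(t)\text{-preimages in }\cOS\}.
\]
We call $\cK$ the self-contact set.

\subsubsection{Elastodynamics}
The solid obeys
\begin{equation}\label{solid}
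\partial_t^2\eta+DE(\eta)+D_2R(\eta,\partial_t\eta)=0\quad\text{in }Q_S,
\end{equation}
where
\[
E(\eta)=\int_{\OS}W(\nabla\eta)+H(\nabla^2\eta),\qquad R(\eta,b)=\frac12\int_{\OS}\mathbb D(\nabla\eta)\nabla b:\nabla b .
\]
The colon denotes full contraction of tensors. We assume:
\begin{itemize}
\item[(W)] $W$ is $C^1$ on $\{\det F>0\}$ and $+\infty$ elsewhere, and $W(F)\ge c(\det F)^{-s}$ for some $s>\frac{3q}{q-3}$.
\item[(H)] $H\geq0$ is $C^1$, $|H'(G)|\le C(1+|G|^{q-1})$, and $(H'(G)-H'(\tilde G)):(G-\tilde G)\ge c|G-\tilde G|^q$.
\item[(R)] $\mathbb D$ is continuous on $\{\det F>0\}$, symmetric and positive semidefinite. If $\eta\in\mathcal E$ and $E(\eta)\le M$, then $\|b\|_{H^1}^2\le C_M(\|b\|_{L^2}^2+R(\eta,b))$.
\end{itemize}
The model material of \cite{BKS,BrKS,KMT} satisfies these conditions. It has $H(G)=|G|^q/q$ and $R=\int|\nabla b^\tau\nabla\eta+\nabla\eta^\tau\nabla b|^2$; see \cite{BKS,MR} for its Korn inequality.

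\subsubsection{Fluid equations and coupling conditions}
In $Q_F^\eta$ we impose
\begin{equation}\label{fluid}
\partial_t\rho+\Div(\rho u)=0,\qquad \partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma=\Div\mathbb S(\nabla u),
\end{equation}
with $\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^\tau-\frac23\Div u\,\mathbb I)+\zeta\Div u\,\mathbb I$ and $\mu,\zeta>0$. The velocity vanishes on $\partial\Omega$. Velocities and tractions match between fluid and solid, and between touching parts of the solid. As in \cite{KMT}, these conditions are built into the weak formulation. The initial deformation, solid velocity, density and fluid momentum satisfy
\begin{equation}\label{data}
\eta_0\in\mathcal E,\quad v_0\in L^2(\OS),\quad 0\le\rho_0\in L^\gamma(\Omega_F^{\eta_0}),\quad m_0=0\text{ on }\{\rho_0=0\},\quad |m_0|^2/\rho_0\in L^1 .
\end{equation}
Their energy is $E_0:=\int\big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\big)+\frac12\|v_0\|_{L^2}^2+E(\eta_0)$.

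\subsection{Main results and literature review}
Kampschulte, Muha and Trifunovi\'c \cite[Theorem 1.1]{KMT} were the first to treat this problem past contact. Their theorem concerns $\gamma>12/7$ and sets $\Omega,\OS$ of class $C^{1,\alpha}$. Its solutions carry a pressure defect measure, which is attributed there to the cusps of the fluid domain. Our first result widens the range of exponents and of domains.

\begin{thm}\label{T1}
Let $\Omega$ be bounded and open, let $\OS$ be a bounded Lipschitz domain, and assume (W), (H), (R) and \eqref{data}. For every $\gamma>3/2$ and $T>0$ there is a weak solution $(\eta,\rho,u)$ with defect measure $\fR$ in the sense of Definition \ref{weak}. The measure $\fR$ is concentrated on the self-contact set $\cK$.
\end{thm}

The solution is a limit of approximations $(\eta_j,\rho_j,u_j)$, and
\[
\fR=\pi\mathbb I-\Sigma .
\]
Here $\pi\ge0$ is the concentration of the pressures and $\Sigma$ is the concentration of the elastic stresses. Let $\fe$ be the weak-$*$ limit of $|\nabla^2\eta_j-\nabla^2\eta|^q$, and let $\eta_\#$ denote the push-forward under $(t,x)\mapsto(t,\eta(t,x))$.

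We say that $\OS$ is of class $W^{2,q}$ if its boundary can be locally flattened by $W^{2,q}$-diffeomorphisms. Every $C^{1,1}$ domain is of this class. For such solids, the two touching surfaces have a common unit normal $\pm n$ at each point of $\cK$.

\begin{thm}\label{T2}
If in addition $\OS$ is of class $W^{2,q}$, then the solution of Theorem \ref{T1} satisfies
\[
\fR n=0,\qquad \pi=n\cdot\Sigma n,\qquad \pi+|\fR|\le C\,\eta_\#\fe .
\]
In particular, if $\eta_j\to\eta$ strongly in $L^q(0,T;W^{2,q}(\OS))$, then $\pi=0$ and $\fR=0$, however irregular the fluid domain is.
\end{thm}

Thus a nonzero defect is never a pure pressure. It is natural to ask whether the energy bound and the equations force $\fR=0$. They do not.

\begin{thm}\label{T3}
Let $H(G)=|G|^q/q$ and $\gamma>1$. There are a ball $\Omega$, a smooth domain $\OS$, and two weakly convergent sequences of stationary weak solutions $(\eta_j,\rho_j,0)$, with zero defect and bounded energy, such that:
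\begin{enumerate}
\item[(a)] the limit of the first sequence is not a weak solution with zero defect;
\item[(b)] along the second, $\rho_j^\gamma$ converges to a measure with an atom at an interior point of the limiting self-contact surface.
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with \cite{KMT}]\label{compare}
The energy in \cite{KMT} is an abstract functional, and strong convergence of the deformations is obtained from a hypothesis (E4). By Theorem \ref{T2}, for solids of class $W^{2,q}$ this strong convergence removes the defect measure altogether.

We do not assume (E4), because in its stated form it cannot be met. It requires that a sequence $\eta_k\wto\eta$ of bounded energy converge strongly in $W^{2,q}(\OS)$ as soon as
\[
\limsup_k\langle DE(\eta_k)-DE(\eta),\psi(\eta_k-\eta)\rangle\le0\quad\text{for all cut-offs }\psi\in C_c(\OS).
\]
A functional differentiable at $\eta$ is bounded near $\eta$. Hence (E4) fails for $\eta_k=\eta+\phi_k$, where the $\phi_k$ have a small fixed norm and supports tending to $\partial\OS$. Cut-offs reaching the boundary repair the hypothesis, but they do not give admissible test functions at self-contact.

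For this reason we work with (W), (H), (R). We also allow $\fR$ to be matrix-valued and to live on all of $\cK$, whereas the defect in \cite{KMT} is a pressure on the relative boundary of the self-contact set. The examples of Theorem \ref{T3} show that elastic concentrations, and concentrations in the interior of that set, both arise in weak limits.
\end{rem}

Two questions remain open. The initial data in Theorem \ref{T3} converge only weakly, so it does not decide whether fixed data always admit some solution with $\fR=0$. Also, we do not reach $\gamma\le3/2$. For the fluid alone, the classical range $\gamma>3/2$ is due to Lions \cite{Lions} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Recent preprints obtain $\gamma>4/3$ on the torus \cite{HPZ} and $\gamma>9/8$ on $\R^3$ \cite{LZ}. To use these ideas here, one would need estimates up to the moving interface.

Before the first contact, weak solutions with second-gradient bulk solids were constructed in \cite{BKS} for incompressible fluids and in \cite{BrKS} for $\gamma>12/7$. The exponent $12/7$ goes back to work of Breit and Schwarzacher on shells \cite{BS}. For solids in contact without a fluid, see \cite{KR} and, for Lipschitz boundaries, \cite{CGK}. The result closest to Theorem \ref{T2} is that of Trifunovi\'c \cite{Tr}. For a plate over a flat rigid bottom and $\gamma>3$, he excludes pressure concentrations by a test function that opens the gap.

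\subsection{The strategy of the proof}
Four devices in our approximation come from \cite{KMT}: the kinematic coupling is penalized, fluid entering the solid is absorbed, a barrier prevents contact, and the initial deformation is pulled inside. We penalize in $H^1$ and take the logarithm of the barrier, which makes its stress uniformly small. No regularization of the solid is needed.

At the interface we use a boundary-layer test function, an idea of Kuku\v cka \cite{Ku} also used in \cite{BS,KMT}. In those interaction problems it is built from the boundary graph, whose velocity lies in $L^2_tL^4_x$, and this leads to $12/7$. We transport it by a bulk extension of $\eta$, whose velocity lies in $L^2_tL^6_x$. This gives $3/2$.

At self-contact we open the gap by an amount equal to its width, truncated at a small level $\sigma$. The width is nonnegative, so an inequality of Maz'ya shows that its truncation tends to zero in $W^{2,q}$. Only a concentration of elastic energy can then resist the opening.

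Section \ref{S2} defines weak solutions, and Section \ref{S3} collects geometric facts. The approximations are built in Section \ref{S4}. Section \ref{S5} proves compactness of the density, Section \ref{S6} proves Theorems \ref{T1} and \ref{T2}, and Section \ref{S7} proves Theorem \ref{T3}.

\section{Weak solution}\label{S2}
We use one velocity field on all of $\Omega$, and extend $\rho$ and $u$ by zero to $\R^3$.

\begin{mydef}\label{weak}
A triple $(\eta,\rho,u)$ is a weak solution with defect measure $\fR\in L^\infty_{w^*}(0,T;\mathcal M(\Omega;\R^{3\times3}))$ if $\fR$ is concentrated on $\cK$ and the following hold.
\begin{enumerate}
\item $\eta\in L^\infty(0,T;W^{2,q})\cap H^1(0,T;H^1)$, $\eta(t)\in\mathcal E$ for all $t$, and $\eta(0)=\eta_0$. Moreover, $u\in L^2(0,T;H_0^1(\Omega))$ and $u\circ\eta=\partial_t\eta$ in $Q_S$.
\item $0\le\rho\in L^\infty(0,T;L^\gamma)\cap C([0,T];L^1)$ vanishes outside $Q_F^\eta$, and $\rho(0)=\rho_0$. The equation
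\[
\partial_tb(\rho)+\Div(b(\rho)u)+(\rho b'(\rho)-b(\rho))\Div u=0\quad\text{in }\mathcal D'((0,T)\times\R^3)
\]
holds for $b(\rho)=\rho$, and for all $b\in C^1[0,\infty)$ with $b'$ compactly supported.
\item For all $\xi\in C_c^\infty([0,T)\times\Omega;\R^3)$, with $\phi:=\xi\circ\eta$,
\begin{multline}\label{mom}
\int_{Q_F^\eta}\Big(\rho u\cdot\partial_t\xi+\big(\rho u\otimes u+\rho^\gamma\mathbb I-\mathbb S(\nabla u)\big):\nabla\xi\Big)+\int_{\cK}\nabla\xi:d\fR+\int_{Q_S}\partial_t\eta\cdot\partial_t\phi\\
-\int_0^T\langle DE(\eta)+D_2R(\eta,\partial_t\eta),\phi\rangle=-\int_\Omega m_0\cdot\xi(0)-\int_{\OS}v_0\cdot\phi(0).
\end{multline}
\item For almost every $t$, with a constant $c_0>0$ depending only on $\gamma$ and $H$,
\begin{multline}\label{energy}
\int_\Omega\Big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Big)(t)+\frac12\|\partial_t\eta(t)\|_{L^2}^2+E(\eta(t))+c_0|\fR(t)|(\Omega)\\
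+\int_0^t\Big(\int_{\Omega_F^\eta}\mathbb S(\nabla u):\nabla u+2R(\eta,\partial_t\eta)\Big)\le E_0 .
\end{multline}
\end{enumerate}
\end{mydef}

The test functions are those of \cite{KMT}. Since $\fR$ is bounded in time, it vanishes if the times of self-contact form a null set. Contact with $\partial\Omega$ never contributes to it.

\section{Geometric properties of deformations with contact}\label{S3}
A bar over a function on $\OS$ denotes its Stein extension to $\R^3$. This extension is bounded on $L^2$, $H^1$ and $W^{2,q}$. We write $\chi_\eta$ for the indicator function of $\eta(\OS)$.

\begin{lem}\label{geo}
Fix $M>0$, and consider maps $\eta:\OS\to\Omega$ with $E(\eta)\le M$.
\begin{enumerate}
\item There are $c,C,r_0>0$, independent of $\eta$, such that $\|\eta\|_{W^{2,q}}\le C$ and $\det\nabla\eta\ge c$. For $x\in\cOS$, the map $\bar\eta$ is a $C$-bi-Lipschitz diffeomorphism on $B(x,r_0)$, and $B(\eta(x),cr)\subset\bar\eta(B(x,r))$ for $r\le r_0$.
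\item If such maps $\eta_j\in\mathcal E$ converge uniformly to $\eta$, then $\eta\in\mathcal E$ and $\chi_{\eta_j}\to\chi_\eta$ almost everywhere.
\item If $\eta\in\mathcal E$ and $y$ has several preimages, then they all lie on $\partial\OS$. If $\OS$ is $C^1$, there are exactly two, and the two deformed outer normals are opposite.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Claim 1.} The norm bound follows from (H) and the boundedness of $\Omega$. The determinant bound is the theorem of Healey and Kr\"omer \cite{HK}; see \cite{MR} for the uniform version. The rest follows from the inverse function theorem, since $\nabla\bar\eta$ is uniformly H\"older continuous.

\textbf{Claim 2.} If $B(x,r)\subset\OS$, then $\eta(x)\in\eta_j(B(x,r))$ for large $j$, by Claim 1. This gives $\eta(x)\in\Omega$, the injectivity of $\eta$, and $\chi_{\eta_j}\to1$ on $\eta(\OS)$. Off $\eta(\cOS)$ the limit is $0$, and $\eta(\partial\OS)$ is a null set.

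\textbf{Claim 3.} The image of a small ball around an interior preimage is a neighbourhood of $y$. A second preimage would therefore contradict injectivity in $\OS$. If $\OS$ is $C^1$, each preimage contributes a half-space to the blow-up of $\eta(\OS)$ at $y$, and these half-spaces are disjoint.
\end{proof}

Now let $\eta_j(t)\in\mathcal E$ have uniformly bounded energy, and let $\eta_j$ be bounded in $H^1(0,T;H^1)$. A subsequence converges to some $\eta$ in $C([0,T];C^1(\cOS))$. By Lemma \ref{geo}, a compact subset of $Q_F^\eta$ lies in $Q_F^{\eta_j}$ for large $j$, and the same holds for the open solid regions. If $u_j\wto u$ in $L^2(0,T;H^1_0)$, a change of variables gives $u_j\circ\eta_j\wto u\circ\eta$ in $L^2(0,T;H^1)$. We also have the following localization property.
\begin{itemize}
\item[(L)] Let $(t_0,y_0)\in Q_T$, let $x_1,\dots,x_m$ be the preimages of $y_0$ under $\eta(t_0)$, and let $r>0$ be small. There is a cylinder $I\times U\ni(t_0,y_0)$ such that, for $t\in I$ and large $j$,
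\[
\eta_j(t)^{-1}(U)\subset\textstyle\bigcup_iB(x_i,r),\qquad U\subset\bar\eta_j(t,B(x_i,r))\ \text{ for each }i .
\]
\end{itemize}

We say that $f_j\to f$ \emph{regularly} on a cylinder if $f_j$ is bounded in $L^\infty_tW^{2,q}_x\cap H^1_tH^1_x$ and $f_j\to f$ in $H^1_tL^2_x$. In that case $f_j$ and $\nabla f_j$ converge uniformly, and $\partial_tf_j$ is bounded in $L^2_tL^6_x$. On smaller cylinders, regular convergence is preserved when one composes with, or inverts, regularly convergent and uniformly bi-Lipschitz diffeomorphisms. This follows from the chain rule and the inclusion $W^{1,q}\cdot H^1\subset H^1$. One also uses that $h\circ Y_j\to h\circ Y$ in $L^p$ for such diffeomorphisms $Y_j\to Y$ and any fixed $h\in L^p$, $p<\infty$.

The next two lemmas are needed only for Theorem \ref{T2}.

\begin{lem}\label{ext}
Let $k_j\to k$ regularly on $I\times B(0,2r)$, with $k_j\ge0$ on $\{z_3=0\}$. Then there are functions $v_j\ge0$ on $I\times\R^3$, supported in a fixed bounded set and converging regularly, such that $v_j=k_j$ on $\{z_3=0,\ |z|<r\}$.
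\end{lem}
\begin{proof}
Multiply $k_j$ by a nonnegative cut-off equal to $1$ on $B(0,r)$, and let $h_j$ be the trace of the product on $\{z_3=0\}$. The $h_j$ are bounded in $L^\infty_tW^{2-1/q,q}\cap H^1_tH^{1/2}$. They converge in $H^1_tL^2$ by the multiplicative trace inequality. For a nonnegative mollifier $\omega$ on $\R^2$, put
\[
\mathcal Ph(z):=\int_{\R^2}\omega(w)\,h(z'+z_3w)\,dw .
\]
After integration by parts in $w$, each first derivative of $\mathcal Ph$ has the form
\[
z_3^{-1}\int_{\R^2}\tilde\omega(w)\big(h(z'+z_3w)-h(z')\big)\,dw,\qquad\tilde\omega\in C_c^\infty(\R^2).
\]
The $L^p(\R^3)$ norm of this expression is bounded by the $W^{1-1/p,p}$ seminorm of $h$. Each second derivative is a sum of such expressions, with $\nabla h$ in place of $h$. Hence we may take for $v_j$ the product of $\mathcal Ph_j$ and a nonnegative cut-off in $z_3$ equal to $1$ near $0$.
\end{proof}

Fix a smooth nondecreasing $f:\R\to\R$ with $f(s)=s$ for $s\le1$ and $f$ constant on $[2,\infty)$. Put $f_\sigma(s):=\sigma f(s/\sigma)$.

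\begin{lem}\label{mazya}
If $0\le v\in L^q(I;W^{2,q}(\R^3))$ has bounded support, then $f_\sigma(v)\to0$ in $L^q(I;W^{2,q}(\R^3))$ as $\sigma\to0$.
\end{lem}
\begin{proof}
We recall the argument of Maz'ya \cite{Ma}. For $\tau>0$, integration by parts gives
\[
\int\frac{|\partial_iv|^{2q}}{(v+\tau)^q}=\frac{2q-1}{q-1}\int\Big(\frac{|\partial_iv|^2}{v+\tau}\Big)^{q-1}\partial_i^2v .
\]
By H\"older's inequality and $\tau\to0$, we get $|\nabla v|^2/v\in L^q(\{v>0\})$. Both $\nabla v$ and $\nabla^2v$ vanish almost everywhere on $\{v=0\}$, so
\[
|\nabla^2f_\sigma(v)|\le C\,\mathbf 1_{\{0<v<2\sigma\}}\big(|\nabla^2v|+|\nabla v|^2/v\big).
\]
Dominated convergence finishes the proof.
\end{proof}

\section{Construction of approximate solutions}\label{S4}
\subsection{The approximation scheme}
Let $0<\eps\le\delta$ be small, and fix $\beta>\max\{4,\gamma\}$ and a ball $B\supset\overline\Omega$. Put
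\[
p_\delta(\rho):=\rho^\gamma+\delta\rho^\beta,\qquad P_\delta(\rho):=\frac{\rho^\gamma}{\gamma-1}+\frac{\delta\rho^\beta}{\beta-1}.
\]

\emph{Initial data.} Since $\OS$ is Lipschitz, there is a smooth vector field $V$ such that $\mathrm{id}-\delta V$ maps $\cOS$ into $\OS$ for small $\delta$; see \cite{EG}. Put $\eta_{0,\delta}:=\eta_0\circ(\mathrm{id}-\delta V)$. Then $\eta_{0,\delta}\to\eta_0$ in $W^{2,q}$, and $\eta_{0,\delta}$ belongs to
\[
\mathcal U:=\{\eta\in C^1(\cOS;\Omega):\ \eta\text{ is injective and }\det\nabla\eta>0\text{ on }\cOS\}.
\]
The set $\mathcal U$ consists of bi-Lipschitz maps and is open in $C^1$. Choose $0\le\rho_{0,\delta}\in C_c^\infty(\Omega_F^{\eta_0})$ and $u_{0,\delta}\in C_c^\infty(\Omega)$ such that
\[
\rho_{0,\delta}\to\rho_0\text{ in }L^\gamma,\qquad\delta\int\rho_{0,\delta}^\beta\to0,\qquad\sqrt{\rho_{0,\delta}}\,u_{0,\delta}\to m_0/\sqrt{\rho_0}\text{ in }L^2,\qquad \delta\int|u_{0,\delta}|^2\to0 .
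\]

\emph{Contact barrier.} Take $\varpi\in C^\infty(\Omega)$ with $\varpi\ge\operatorname{dist}(\cdot,\partial\Omega)^{-3}$, and define
\[
J(\eta):=\int_{\OS}\varpi(\eta)+\iint_{\OS\times\OS}\frac{|x-x'|^7}{|\eta(x)-\eta(x')|^7},\qquad K_\delta:=\kappa_\delta\log(1+J).
\]
Here $\kappa_\delta\in(0,\delta]$ is chosen so that $K_\delta(\eta_{0,\delta})\le\delta$. The functional $K_\delta$ is $C^1$ on $\mathcal U$.

Sublevel sets of $E+K_\delta$ in $\mathcal U$ have compact $C^1$-closure in $\mathcal U$. Indeed, a $C^1$-limit has positive determinant by Lemma \ref{geo}, and finite $J$ by Fatou's lemma. On a Lipschitz domain, $J$ is infinite for any Lipschitz map that touches $\partial\Omega$ or identifies two points.

If $\xi$ is Lipschitz and supported in a fixed compact subset of $\Omega$, differentiation gives $|\langle DJ(\eta),\xi\circ\eta\rangle|\le C\|\xi\|_{W^{1,\infty}}(1+J(\eta))$. Therefore
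\begin{equation}\label{barrier}
|\langle DK_\delta(\eta),\xi\circ\eta\rangle|\le C\delta\|\xi\|_{W^{1,\infty}} .
\end{equation}

\emph{Equations.} The density solves
\begin{equation}\label{A1}
\partial_t\rho+\Div(\rho u)=\eps\Delta\rho-\delta^{-1}\chi_\eta\rho\ \text{ in }B,\qquad\partial_\nu\rho=0\text{ on }\partial B,\qquad\rho(0)=\rho_{0,\delta}+\eps .
\end{equation}
Put $\mathbf r:=\eps(\nabla\rho\cdot\nabla)u+(2\delta)^{-1}\chi_\eta\rho u$. For independent test functions $\xi\in C_c^\infty(\Omega)$ and $\phi\in W^{2,q}(\OS)$ we require
\begin{multline}\label{A2}
\frac d{dt}\Big(\int_\Omega\rho u\cdot\xi+\int_{\OS}\partial_t\eta\cdot\phi\Big)=\int_\Omega\big(\rho u\otimes u+p_\delta(\rho)\mathbb I-(1-\chi_\eta)\mathbb S(\nabla u)\big):\nabla\xi-\int_\Omega\mathbf r\cdot\xi\\
-\langle D(E+K_\delta)(\eta)+D_2R(\eta,\partial_t\eta),\phi\rangle-\frac1\eps\,(u\circ\eta-\partial_t\eta,\ \xi\circ\eta-\phi)_{H^1(\OS)} .
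\end{multline}
The initial values of $\eta$, $\partial_t\eta$ and $\rho u$ are $\eta_{0,\delta}$, $v_0$ and $\rho(0)u_{0,\delta}$.

\subsection{Solving the approximate problem}
\begin{lem}\label{approx}
Problem \eqref{A1}--\eqref{A2} has a distributional solution on $(0,T)$ with $\rho\geq0$, $u\in L^2(0,T;H_0^1(\Omega))$ and $\eta(t)\in\mathcal U\cap\mathcal E$ for all $t$. For almost every $t$,
\begin{multline}\label{Aen}
\int_B\Big(\frac12\rho|u|^2+P_\delta(\rho)\Big)(t)+\frac12\|\partial_t\eta(t)\|^2_{L^2}+(E+K_\delta)(\eta(t))+\int_0^t\!\int_\Omega(1-\chi_\eta)\mathbb S(\nabla u):\nabla u\\
+\int_0^t\Big(2R(\eta,\partial_t\eta)+\frac1\eps\|u\circ\eta-\partial_t\eta\|_{H^1}^2+\frac1\delta\int_\Omega\chi_\eta\,p_\delta(\rho)\Big)\le E_0+o(1),
\end{multline}
where $o(1)\to0$ as $\delta\to0$. Moreover, $\sqrt\eps\|\nabla\rho\|_{L^2_{t,x}}\le C(\delta)$.
\end{lem}

By (R), inequality \eqref{Aen} bounds $\partial_t\eta$ in $L^2_tH^1_x$. The penalty term then bounds $\nabla u$ on the solid, and the viscous term bounds its symmetric part elsewhere. Korn's inequality in $H_0^1$ and H\"older's inequality give, uniformly in $\eps$ and $\delta$,
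\begin{equation}\label{bounds}
\|u\|_{L^2H^1}+\|\partial_t\eta\|_{L^2H^1}+\|\partial_t\eta\|_{L^{10/3}_{t,x}}+\|\rho u\|_{L^\infty L^{\frac{2\gamma}{\gamma+1}}}+\|\rho|u|^2\|_{L^2L^{\frac{6\gamma}{4\gamma+3}}}\le C .
\end{equation}

\begin{proof}[Proof of Lemma \ref{approx}]
\emph{Galerkin solutions.} Take increasing finite-dimensional spaces $V_N\subset C_c^\infty(\Omega)$ containing $u_{0,\delta}$, whose union is $C^1$-dense in $C_c^\infty(\Omega)$. Take increasing finite-dimensional spaces $X_N$ whose union is dense in $W^{2,q}(\OS)$. We seek $u\in V_N$ and $\eta\in\eta_{0,\delta}+X_N$ satisfying \eqref{A2} on $V_N\times X_N$, with $v_0$ replaced by its $L^2$-projection.

Given $(u,\partial_t\eta)$, the linear equation \eqref{A1} has a unique strong solution. It depends continuously on $(u,\partial_t\eta)$. It lies between two positive constants determined by $\|\Div u\|_{L^1L^\infty}$, $\eps$ and $\delta$. Schauder's theorem, applied to the time-integrated form of \eqref{A2}, thus gives a solution for a short time, as in \cite[Section 7.7]{NS}.

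Test \eqref{A2} with $(u,\partial_t\eta)$, and \eqref{A1} with $P_\delta'(\rho)-\frac12|u|^2$. The term $\mathbf r$ cancels the contribution of the right-hand side of \eqref{A1} to the kinetic energy. Since $\rho P_\delta'\ge p_\delta$, we obtain \eqref{Aen}, with the additional term $\eps\iint P_\delta''(\rho)|\nabla\rho|^2$ on the left. Hence $\eta$ stays in a compact subset of $\mathcal U$, the density stays away from $0$, and $(u,\partial_t\eta)$ stays bounded. So the solution extends to $[0,T]$. Testing \eqref{A1} with $\rho$ gives the bound on $\sqrt\eps\nabla\rho$.

\emph{The limit $N\to\infty$ in the fluid.} Along a subsequence, $\eta_N\to\eta$ in $C_tC^1_x$, $\chi_{\eta_N}\to\chi_\eta$ almost everywhere, and $u_N\wto u$ in $L^2H^1$. We argue as in \cite[Section 2]{FNP}. The functions $\rho_N^{\beta/2}$ are bounded in $L^\infty L^2\cap L^2H^1$, so the Aubin--Lions lemma gives $\rho_N\to\rho$ in $L^\beta_{t,x}$. Comparing the $L^2$ identities for $\rho_N$ and $\rho$ gives $\nabla\rho_N\to\nabla\rho$ in $L^2_{t,x}$. For $\xi\in\bigcup_NV_N$, the functions $\int\rho_Nu_N\cdot\xi$ are bounded in $BV(0,T)$. Hence $\rho_Nu_N\to\rho u$ in $L^2H^{-1}(B)$. This identifies all fluid terms. The penalty term converges because $\xi\circ\eta_N$ converges in $C_tC^1_x$.

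\emph{The limit in the solid.} For $\phi\in\bigcup_NX_N$, the functions $\int\partial_t\eta_N\cdot\phi$ are bounded in $H^1(0,T)$. With the $L^2H^1$ bound, this gives $\partial_t\eta_N\to\partial_t\eta$ in $L^2(Q_S)$. Choose $\tilde\eta_N\in\eta_{0,\delta}+C^1([0,T];X_N)$ converging to $\eta$ in $L^qW^{2,q}\cap H^1H^1$. Test with $\xi=0$ and $\phi=\psi(t)(\eta_N-\tilde\eta_N)$, where $0\le\psi\in C_c^\infty(0,T)$. Since $\phi\to0$ in $L^2C^1\cap H^1L^2$, we get
\[
\int_{Q_S}\psi\,H'(\nabla^2\eta_N):\nabla^2(\eta_N-\eta)\to0 .
\]
By (H) and the $L^\infty W^{2,q}$ bound, $\eta_N\to\eta$ in $L^qW^{2,q}$. This identifies $DE(\eta)$. Inequality \eqref{Aen} follows by lower semicontinuity.
\end{proof}

\section{The limits $\eps\to0$ and $\delta\to0$: convergence of the density}\label{S5}
In this section the momentum equation is used only on cylinders compactly contained in the limiting fluid region. There it eventually contains no solid terms. Overlines denote weak limits. We put $\nu:=\frac43\mu+\zeta$, and let $T_k$ be the usual smooth concave truncation at height $k$.

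We use the following interior results of Lions and Feireisl; see \cite[Sections 3 and 4]{FNP}, and \cite[Sections 6 and 7]{BS} for the local form. They apply on any cylinder where \eqref{A1} and \eqref{A2} hold with $\chi_\eta=0$ and no solid terms, and where the energy and $\|u\|_{L^2H^1}$ are bounded.
\begin{itemize}
\item[(F1)] Let $\delta$ be fixed and $\eps\to0$. Then the densities are bounded in $L^{\beta+1}_{loc}$, and
\[
\nu\big(\overline{\rho\Div u}-\rho\Div u\big)=\overline{p_\delta(\rho)\rho}-\overline{p_\delta(\rho)}\,\rho\ \ge0 .
\]
\item[(F2)] Let $\eps=0$, $\gamma>3/2$ and $\delta\to0$, and let the densities be renormalized solutions. Then $p_\delta(\rho)\rho^\theta$ is bounded in $L^1_{loc}$ for some $\theta>0$, and
\[
\nu\big(\overline{T_k(\rho)\Div u}-\overline{T_k(\rho)}\Div u\big)=\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}\ \ge0 .
\]
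\end{itemize}
On such cylinders the momenta are compact in $L^2H^{-1}_{loc}$ by the Aubin--Lions lemma, because $\frac{2\gamma}{\gamma+1}>\frac65$. So the convective term passes to the limit there.

\subsection{The limit $\eps\to0$}
Fix $\delta$, and let $(\eta,\rho,u)$ be a weak limit of $(\eta_\eps,\rho_\eps,u_\eps)$. Then $u\circ\eta=\partial_t\eta$, and
\[
\partial_t\rho+\Div(\rho u)=-\delta^{-1}\chi_\eta\rho\quad\text{in }(0,T)\times\R^3,\qquad\rho(0)=\rho_{0,\delta}.
\]
For $0\le\psi\in C_c^\infty(\OS)$, the function $\varphi=\psi\circ\eta^{-1}$ has $\nabla\varphi\in L^\infty$ and $\partial_t\varphi\in L^2L^6$, and it solves $\partial_t\varphi+u\cdot\nabla\varphi=0$. Using it as a test function gives $\int\rho\varphi(t)\le\int\rho_{0,\delta}\varphi(0)=0$. Hence $\chi_\eta\rho=0$.

Since $\rho\in L^2_{t,x}$, the commutator lemma of DiPerna and Lions (see \cite{NS}) shows that $\rho$ is a renormalized solution. It also shows that the spatial mollifications $\rho^l$ satisfy $\partial_t\rho^l+\Div(\rho^lu)\to0$ in $L^1$. Outside $\Omega$ we have $\Div(\rho^lu)=0$ almost everywhere, so $\rho=0$ there.

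Thus $\rho$ vanishes outside $Q_F^\eta$. On that set the nonnegative functions $\rho_\eps$ tend to zero in $L^1$, and hence in $L^2$. Together with (F1), this gives $\overline{\rho\Div u}\ge\rho\Div u$ almost everywhere in $(0,T)\times B$. Equation \eqref{A1} gives
\[
\int_B\rho_\eps\log\rho_\eps\,\Big|_0^t\le-\int_0^t\!\int_B\rho_\eps\Div u_\eps-\frac1\delta\int_0^t\!\int_B\chi_{\eta_\eps}\rho_\eps(1+\log\rho_\eps),
\]
and the last term tends to zero. Comparing with the renormalized equation for $\rho$, we find $\int\overline{\rho\log\rho}\le\int\rho\log\rho$. By strict convexity, $\rho_\eps\to\rho$ in $L^1$.

Consequently $p_\delta(\rho_\eps)\to p_\delta(\rho)$ in $L^1_{loc}(Q_F^\eta)$. Also $\mathbf r_\eps\to0$ in $L^1(Q_T)$, because $\eps\nabla\rho_\eps$ and $\chi_{\eta_\eps}\rho_\eps$ tend to zero in $L^2$.

\subsection{The limit $\delta\to0$}
Denote the limit just obtained by $(\eta_\delta,\rho_\delta,u_\delta)$, and let $(\eta,\rho,u)$ now be a weak limit as $\delta\to0$. Item 1 of Definition \ref{weak} holds by Section \ref{S3}. The density $\rho$ solves the continuity equation with $\rho(0)=\rho_0$, and it vanishes outside $Q_F^\eta$. So $\rho_\delta\to0$ in $L^1$ outside $Q_F^\eta$.

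Let $O\Subset Q_F^\eta$. As in \cite[Lemma 4.3]{FNP}, convexity of $\rho^\gamma$, concavity of $T_k$ and (F2) give
\[
\limsup_{\delta\to0}\int_O|T_k(\rho_\delta)-T_k(\rho)|^{\gamma+1}\le\int_O\big(\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}\big)\le C\limsup_{\delta\to0}\|T_k(\rho_\delta)-T_k(\rho)\|_{L^2(O)},
\]
with $C$ independent of $O$ and $k$. Exhausting $Q_F^\eta$ for fixed $k$, we obtain
\begin{equation}\label{osc}
\sup_k\limsup_{\delta\to0}\|T_k(\rho_\delta)-T_k(\rho)\|_{L^{\gamma+1}((0,T)\times\R^3)}<\infty .
\end{equation}
A weak limit of renormalized solutions that satisfies \eqref{osc} is again renormalized \cite[Lemma 4.4]{FNP}. It then lies in $C([0,T];L^1)$ \cite[Chapter 4]{Fe}. This proves item 2 of Definition \ref{weak}.

The left-hand side in (F2) is nonnegative in $Q_F^\eta$ and vanishes elsewhere. With $L_k(\rho):=\rho\int_1^\rho T_k(s)s^{-2}ds$, the renormalized equations therefore give
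\[
\int\big(\overline{L_k(\rho)}-L_k(\rho)\big)(t)\le\int_0^t\!\int\big(T_k(\rho)-\overline{T_k(\rho)}\big)\Div u .
\]
As $k\to\infty$, the difference $T_k(\rho)-\overline{T_k(\rho)}$ tends to zero in $L^1$, and by \eqref{osc} also in $L^2$. Hence $\overline{\rho\log\rho}=\rho\log\rho$, and $\rho_\delta\to\rho$ in $L^1$. By (F2), $p_\delta(\rho_\delta)\to\rho^\gamma$ in $L^1_{loc}(Q_F^\eta)$.

\subsection{A diagonal sequence}
Choose $\delta_j\to0$, and then $\eps_j$ small enough. This gives solutions $(\eta_j,\rho_j,u_j)$ from Lemma \ref{approx} such that, with $p_j:=p_{\delta_j}(\rho_j)$ and $\chi_j:=\chi_{\eta_j}$,
\begin{equation}\label{diag}
\begin{gathered}
\eta_j\to\eta\text{ in }C_tC^1_x,\qquad u_j\wto u\text{ in }L^2H^1_0,\qquad\rho_j\to\rho\text{ in }L^1,\\
p_j\to\rho^\gamma\text{ in }L^1_{loc}(Q_F^\eta),\qquad\chi_jp_j\to0\text{ in }L^1,\qquad\mathbf r_j\to0\text{ in }L^1 .
\end{gathered}
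\end{equation}
The convergence of $\chi_jp_j$ comes from \eqref{Aen}. Clearly $\rho_ju_j\wto\rho u$.

We also have $\rho_ju_j\otimes u_j\wto\rho u\otimes u$ in $L^1(Q_T)$. Indeed, the sequence is equi-integrable by \eqref{bounds}, and its limit in $Q_F^\eta$ is identified by local compactness of the momenta. On the complement $Z$ of $Q_F^\eta$,
\[
\int_Z\rho_j|u_j|^2\le\|\sqrt{\rho_j}u_j\|_{L^\infty L^2}\|u_j\|_{L^2L^6}\|\rho_j\mathbf 1_Z\|_{L^1L^{3/2}}^{1/2}\to0 .
\]

\section{The limit in the coupled momentum equation}\label{S6}
We work with the sequence \eqref{diag}, pass to subsequences freely, and write $H_j':=H'(\nabla^2\eta_j)$. Let $\mathcal T_j$ be the set of fields $\xi$, compactly supported in $Q_T$, such that
\[
\|\xi\|_*:=\|\xi\|_{L^\infty W^{1,\infty}}+\|\partial_t\xi\|_{L^2L^6}<\infty\qquad\text{and}\qquad\xi\circ\eta_j\in L^\infty(0,T;W^{2,q}(\OS)).
\]
These fields may have kinks along the boundary of the solid. The two test functions in \eqref{A2} can be approximated separately. So the pair $(\xi,\xi\circ\eta_j)$ is admissible for every $\xi\in\mathcal T_j$, and for this pair the penalty term vanishes.

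\begin{lem}\label{key}
There is $\vartheta>0$ with the following property. If $\xi\in\mathcal T_j$ is supported in a fixed compact subset of $Q_T$ and $\|\xi\|_*\le M$, then
\[
\Big|\int_{Q_T}p_j\Div\xi-\int_{Q_S}H_j':\nabla^2(\xi\circ\eta_j)\Big|\le C_M\|\nabla_{t,y}\xi\|_{L^1(Q_T)}^{\vartheta}+o(1),
\]
where $o(1)\to0$ as $j\to\infty$, uniformly in such $\xi$.
\end{lem}
\begin{proof}
We estimate all other terms of the equation. Those containing $\mathbf r_j$ and $DK_{\delta_j}$ are $o(1)$, by \eqref{diag} and \eqref{barrier}. We have $\partial_t(\xi\circ\eta_j)=\partial_t\xi\circ\eta_j+(\nabla\xi\circ\eta_j)\partial_t\eta_j$. So \eqref{Aen} and \eqref{bounds} bound the remaining terms by
\[
C\big(\|\nabla\xi\|_{L^\ell(Q_T)}+\|\partial_t\xi\|_{L^1L^{2\gamma/(\gamma-1)}}\big)
\]
for some finite $\ell$. Since $\gamma>3/2$, we have $\frac{2\gamma}{\gamma-1}<6$, and interpolation concludes the proof.
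\end{proof}

\subsection{Convergence of the solid terms}
\begin{lem}\label{vel}
$\partial_t\eta_j\to\partial_t\eta$ in $L^2(Q_S)$. Hence $\bar\eta_j\to\bar\eta$ regularly.
\end{lem}
\begin{proof}
Let $\phi\in C_c^\infty(\OS;\R^3)$. Testing with $\psi(t)\,\phi\circ\eta_j^{-1}\in\mathcal T_j$ shows that
\[
t\mapsto\int_{\OS}\partial_t\eta_j\cdot\phi+\int_\Omega\rho_ju_j\cdot\phi\circ\eta_j^{-1}
\]
is bounded in $BV(0,T)$. The second summand is at most $C(\int\chi_j\rho_j)^{1/2}$ in modulus, which tends to zero in $L^2(0,T)$. So the first summand converges in $L^2(0,T)$. For every $\tau>0$ there are finitely many such $\phi_l$ with $\|b\|_{L^2}\le\tau\|b\|_{H^1}+\sum_l|\int b\cdot\phi_l|$ for all $b\in H^1$. The claim now follows from \eqref{bounds}.
\end{proof}

Let $\fe$ be the weak-$*$ limit of $|\nabla^2(\eta_j-\eta)|^q$ in $L^\infty_{w^*}(0,T;\mathcal M(\cOS))$.

\begin{lem}\label{minty}
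If $(t_0,\eta(t_0,x_0))\in Q_T\setminus\cK$, then $\fe=0$ near $(t_0,x_0)$.
\end{lem}
\begin{proof}
Take $I\times U$ from (L), and let $X_j(t):U\to B(x_0,r)$ be the local inverse of $\bar\eta_j(t)$. For $0\le\psi\in C_c^\infty(I\times U)$ put $\xi_j:=\psi\,(\bar\eta_j-\bar\eta)\circ X_j$. Then $\xi_j\to0$ regularly, so $\int p_j\Div\xi_j\to0$. By (L), $\xi_j\circ\eta_j=(\psi\circ\eta_j)(\eta_j-\eta)$. Lemma \ref{key} gives
\[
\int_{Q_S}(\psi\circ\eta)\,H_j':\nabla^2(\eta_j-\eta)\to0,
\]
and (H) yields $\int\psi\circ\eta\,d\fe=0$.
\end{proof}

By Lemma \ref{geo}, this applies to every $x_0\in\OS$. Hence $\fe$ lives on the boundary of $\OS$, and $H_j'\wto H'(\nabla^2\eta)$ in $L^{q'}(Q_S)$. Define a matrix $\mathbb M(G)$ and a measure $\mathfrak m$ by
\[
\mathbb M(G)_{ik}:=\sum_{a,b}H'(G)_{iab}\,G_{kab},\qquad\mathbb M(\nabla^2\eta_j)\overset*\wto\mathbb M(\nabla^2\eta)+\mathfrak m .
\]
The measure $\mathfrak m$ also lives on the boundary, so the growth bound in (H) gives $|\mathfrak m|\le C\fe$. Let $\Sigma$ be the restriction of $\eta_\#\mathfrak m$ to $Q_T$. By Lemma \ref{minty},
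\begin{equation}\label{Sigma}
\Sigma\text{ is concentrated on }\cK,\qquad|\Sigma|\le C\,\eta_\#\fe .
\end{equation}
For smooth $\xi$ we have $\nabla^2(\xi\circ\eta_j)=(\nabla^2\xi\circ\eta_j)[\nabla\eta_j,\nabla\eta_j]+(\nabla\xi\circ\eta_j)\nabla^2\eta_j$. Therefore
\begin{equation}\label{DElim}
\int_0^T\langle DE(\eta_j),\xi\circ\eta_j\rangle\to\int_0^T\langle DE(\eta),\xi\circ\eta\rangle+\int\nabla\xi:d\Sigma .
\end{equation}

\subsection{Convergence of pressure away from self-contact}
Write $p_j\overset*\wto\rho^\gamma+\pi$ in $L^\infty_{w^*}(0,T;\mathcal M(\Omega))$. By \eqref{diag}, $\pi$ is concentrated on the null set $\{(t,y):y\in\eta(t,\partial\OS)\}$. In particular, $\pi\ge0$.

\begin{lem}\label{free}
The measure $\pi$ is concentrated on $\cK$.
\end{lem}
\begin{proof}
Let $x_0\in\partial\OS$ with $(t_0,\eta(t_0,x_0))\in Q_T\setminus\cK$, and keep the notation of Lemma \ref{minty}. Near $x_0$ we have $\OS=\{d<0\}$, where $d$ is Lipschitz and $e_0\cdot\nabla d=1$ for some unit vector $e_0$. Put $g_j:=d\circ X_j$ and $e:=\nabla\eta(t_0,x_0)e_0$. If $I\times U$ is small and $j$ is large, then $e\cdot\nabla g_j\ge\frac12$ almost everywhere.

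In $I\times U$ the solid is $\{g_j<0\}$. Hence
\[
\xi:=\psi\,f_\sigma(g_j^+)\,e
\]
satisfies $\xi\circ\eta_j=0$. Since $\partial_tX_j$ is bounded in $L^2L^6$, we have $\|\xi\|_*\le C$, uniformly in $j$ and $\sigma$. The layer $\{0<g_j<2\sigma\}$ has measure at most $C\sigma$, so $\|\nabla_{t,y}\xi\|_{L^1}\le C\sigma^{1/2}$. Lemma \ref{key} and $\chi_jp_j\to0$ give
\[
\limsup_{j\to\infty}\int\psi\,p_jf_\sigma'(g_j)\le C(\sigma+\sigma^{\vartheta/2}).
\]
The functions $g_j$ converge uniformly, and their limit vanishes on the support of $\pi$. So the left-hand side is at least $\int\psi\,d\pi$. Now let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\fR:=\pi\mathbb I-\Sigma$. It is concentrated on $\cK$ by \eqref{Sigma} and Lemma \ref{free}. Items 1 and 2 of Definition \ref{weak} were proved in Section \ref{S5}.

For $\xi\in C_c^\infty([0,T)\times\Omega)$, test \eqref{A2} with $(\xi,\xi\circ\eta_j)$. The fluid terms converge by Section \ref{S5} and the definition of $\pi$. The barrier term disappears by \eqref{barrier}. The inertia of the solid converges by Lemma \ref{vel}, and its viscous term converges because $\mathbb D(\nabla\eta_j)$ converges uniformly. With \eqref{DElim} we obtain \eqref{mom}.

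For the energy inequality, note that
\[
P_\delta(\rho)=\frac{p_\delta(\rho)}{\beta-1}+\Big(\frac1{\gamma-1}-\frac1{\beta-1}\Big)\rho^\gamma,\qquad H(G)\ge H(\tilde G)+H'(\tilde G):(G-\tilde G)+\frac cq|G-\tilde G|^q .
\]
Multiply \eqref{Aen} by a nonnegative function of time, integrate, and use lower semicontinuity. This gives \eqref{energy} with $\frac1{\beta-1}\pi(t)(\Omega)+\frac cq\fe(t)(\cOS)$ as the defect term. That term dominates $c_0|\fR(t)|(\Omega)$.
\end{proof}

\subsection{Convergence of pressure at self-contact}
\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to prove $\fR n=0$ near each $(t_0,y_0)\in\cK$. The other assertions then follow from $\fR=\pi\mathbb I-\Sigma$ and \eqref{Sigma}.

\textbf{Step 1: the width of the gap.} Let $x_1,x_2$ be the two preimages of $y_0$. Let $\Psi_i$ be $W^{2,q}$ charts with $\Psi_i(0)=x_i$, which map $\{z_3<0\}$ locally onto $\OS$. By (L), in a small cylinder $I\times U$ the solid $\eta_j(t,\OS)$ consists of two disjoint sheets, one for each chart. Put
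\[
g_j:=\big((\bar\eta_j\circ\Psi_1)^{-1}\big)_3,\qquad Y_j:=\bar\eta_j\circ\Psi_2,\qquad k_j:=g_j\circ Y_j .
\]
These converge regularly to limits $g$, $Y$ and $k=g\circ Y$. The first sheet is $\{g_j<0\}$. On $\cK$ we have $g=0$, and $\nabla g$ is a nonzero multiple of $n$.

The sheets are disjoint, so $k_j\ge0$ on $\{z_3\le0\}$. Let $v_j\to v$ be given by Lemma \ref{ext}. Shrink $I\times U$ so that $v_j=k_j$ and $v=k$ on the part of $\{z_3=0\}$ that $Y_j$ maps into $U$. Using $\Psi_2$, we also regard $v_j$ and $v$ as functions on $\cOS$ near $x_2$. By Lemma \ref{minty},
\begin{equation}\label{vzero}
v=0\text{ on the part of }\operatorname{supp}\fe\text{ near }x_2\text{ that lies over }I\times U .
\end{equation}

\textbf{Step 2: the test function.} Let $\psi\in C_c^\infty(I\times U)$ and $e\in\R^3$. Put $\xi:=\psi\Lambda_je$, where
\[
\Lambda_j:=f_\sigma(g_j^+)+g-g_j+\Theta_j\circ Y_j^{-1},\qquad
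\Theta_j:=\mathbf 1_{\{z_3<0\}}\big[f_\sigma(v_j)-f_\sigma(k_j)+(k_j-k)-(v_j-v)\big].
\]
The bracket vanishes on $\{z_3=0\}$. Hence $\|\xi\|_*\le C$, uniformly in $j$ and $\sigma$. Near $x_1$ we have $g_j\circ\eta_j=(\Psi_1^{-1})_3=g\circ\eta$. A direct computation now gives
\begin{equation}\label{Lam}
\Lambda_j\circ\eta_j=g\circ\eta_j-g\circ\eta+\begin{cases}0&\text{near }x_1,\\ w_j&\text{near }x_2,\end{cases}\qquad w_j:=f_\sigma(v_j)-v_j+v .
\end{equation}
In particular, $\xi\in\mathcal T_j$.

Up to terms that tend to zero in $W^{1,1}_{t,y}$, the function $\Lambda_j$ equals $f_\sigma(g_j^+)$ off the second sheet, and $f_\sigma(v_j)\circ Y_j^{-1}$ on it. The space-time gradient of $f_\sigma(g_j^+)$ has $L^1$ norm at most $C\sigma^{1/2}$. Moreover, $\nabla_{t,z}f_\sigma(v_j)\to f_\sigma'(v)\nabla_{t,z}v$ in $L^2$. This limit tends to zero with $\sigma$, because $\nabla_{t,z}v=0$ almost everywhere on $\{v=0\}$. Lemma \ref{key} therefore gives
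\begin{equation}\label{balance}
\lim_{\sigma\to0}\limsup_{j\to\infty}\Big|\int p_j\Div\xi-\int H_j':\nabla^2(\xi\circ\eta_j)\Big|=0 .
\end{equation}

\textbf{Step 3: the pressure term.} Outside the solid,
\[
\Div\xi=\psi f_\sigma'(g)\,e\cdot\nabla g+O(\sigma)+o(1)\quad\text{uniformly as }j\to\infty .
\]
The solid does not contribute, since $\chi_jp_j\to0$. We have $g=0$ $\pi$-almost everywhere, and $\rho=0$ almost everywhere on $\{g\le0\}$. Letting $j\to\infty$ and then $\sigma\to0$, the first integral in \eqref{balance} tends to $\int\psi\,e\cdot\nabla g\,d\pi$.

\textbf{Step 4: the elastic term.} We use \eqref{Lam}. Since $\nabla^2g\circ\eta_j\to\nabla^2g\circ\eta$ in $L^q$,
\[
\nabla^2\big[(\psi\circ\eta_j)(g\circ\eta_j-g\circ\eta)\big]=\big((\psi\nabla g)\circ\eta\big)\cdot\nabla^2(\eta_j-\eta)+o(1)\quad\text{in }L^q(Q_S).
\]
By the definition of $\Sigma$, this part contributes $\int\psi\,(e\otimes\nabla g):d\Sigma$ in the limit.

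The remaining part is $\phi_j:=(\psi\circ\eta_j)w_je$ near $x_2$. It converges weakly in $L^qW^{2,q}$ to $\phi^\sigma:=(\psi\circ\eta)f_\sigma(v)e$. On $\{v<\sigma/2\}$ we have $w_j=v$ for large $j$. By \eqref{vzero}, $v\nabla^2(\eta_j-\eta)\to0$ in $L^q$ near the supports of the $\phi_j$. So $\nabla^2\phi_j$ converges strongly on $\{v<\sigma/2\}$. On the part of these supports where $v\ge\sigma/2$, the factor $H_j'$ converges strongly in $L^{q'}$, again by \eqref{vzero}. Hence
\[
\int H_j':\nabla^2\phi_j\to\int H'(\nabla^2\eta):\nabla^2\phi^\sigma .
\]
The right-hand side tends to zero as $\sigma\to0$, by Lemma \ref{mazya}.

Thus \eqref{balance} becomes $\int\psi\,(e\otimes\nabla g):d\fR=0$ for all $\psi$ and $e$. This says that $\fR n=0$.
\end{proof}

\section{Concentrations locked in by self-contact: two examples}\label{S7}
\begin{proof}[Proof of Theorem \ref{T3}]
Let $\OS$ be a smooth rod with flat ends. Let $\eta_*\in\mathcal E$ be a smooth deformation that bends it into a ring inside the ball $\Omega$, so that the two ends meet. We take $\eta_*$ to be a rigid motion near each end.

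Using $\eta_*$ and a suitable unit of length, we identify neighbourhoods of the centres of the two ends with the half-balls $B^\pm:=\{|z|<1,\ \pm z_3>0\}$. We write $\eta^\pm$ for the restriction of a deformation to $B^\pm$, and $D_r:=\{|z|\le r,\ z_3=0\}$.

Let $\alpha:=1-3/q$ and $a=a_j\to0$. Take $0\le\varphi\in C_c^\infty(B(0,1))$ with $\varphi(0)=1$. Let $\eta_j^0$ agree with $\eta_*$ outside $B^+$, and put
\[
\eta_j^{0}(z):=z+a^{1+\alpha}\varphi(z/a)\,\mathbf b\quad\text{on }B^+,
\]
where $\mathbf b=e_1$ in case (a) and $\mathbf b=e_3$ in case (b). For large $j$ we have $\eta_j^0\in\mathcal E$. The energies $E(\eta_j^0)$ are bounded, because $(\alpha-1)q+3=0$.

In case (b), a pocket $\mathcal B_j$ of volume $ca^{3+\alpha}$ opens between the ends. Put $\rho_j^0:=1$ on $\Omega_F^{\eta_*}$, and in case (b) put $\rho_j^0:=|\mathcal B_j|^{-1/\gamma}$ on $\mathcal B_j$. Then
\[
\mathcal F(\eta,\rho):=E(\eta)+\frac1{\gamma-1}\int\rho^\gamma
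\]
is bounded along $(\eta_j^0,\rho_j^0)$.

Let $\mathcal G$ be the group of smooth diffeomorphisms of $\Omega$ that equal the identity outside a compact set. It acts by $(\eta,\rho)\mapsto(\Phi\circ\eta,\Phi_\#\rho)$. Let $\mathcal A_j$ be the set of pairs with $\eta\in\mathcal E$, $0\le\rho\in L^\gamma(\Omega_F^\eta)$ and $\int\rho=\int\rho_j^0$, which satisfy the following constraint.
\begin{enumerate}
\item[(a)] $\eta^+(z)=\eta^-\big(z+a^{1+\alpha}\varphi(z/a)e_1\big)$ for $z\in D_1$.
\item[(b)] $\eta^+=\eta^-$ on $D_1\setminus D_a$. Moreover, for every $\Phi\in\mathcal G$, the measure $\Phi_\#\rho$ gives mass at least $|\mathcal B_j|^{1-1/\gamma}$ to the convex hull of $\Phi(\eta^+(D_a)\cup\eta^-(D_a))$.
\end{enumerate}
The set $\mathcal A_j$ contains $(\eta_j^0,\rho_j^0)$. In case (b) this holds because $\Phi(\mathcal B_j)$ lies in the convex hull of its boundary. It is invariant under $\mathcal G$. It is also closed under weak limits with bounded $\mathcal F$, by Lemma \ref{geo} and because the convex hulls converge in the Hausdorff distance. So $\mathcal F$ has a minimizer $(\eta_j,\rho_j)$ in $\mathcal A_j$. Differentiating along the flow of $\xi\in C_c^\infty(\Omega)$ gives
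\begin{equation}\label{stat}
\langle DE(\eta_j),\xi\circ\eta_j\rangle=\int_\Omega\rho_j^\gamma\Div\xi .
\end{equation}
Hence $(\eta_j,\rho_j,0)$ is a stationary weak solution with zero defect, and the energies are bounded.

Pass to a weak limit $(\eta,\rho)$, and put $y_0:=\eta^+(0)=\eta^-(0)$. We have $\eta^+=\eta^-$ on $D_1$. By injectivity, the images of $B^+$ and $B^-$ lie on opposite sides of this common surface. So $y_0$ is an interior point of $\eta(\cOS)$, and in particular $y_0\in\Omega$.

\textbf{Case (b).} The maps $\eta_j^\pm$ are bounded in $C^{1,\alpha}$ and agree on $D_1\setminus D_a$. On $D_a$ they are therefore within $Ca^{1+\alpha}$ of one affine map. So the convex hull of $\eta_j^+(D_a)\cup\eta_j^-(D_a)$ has volume at most $Ca^{3+\alpha}\le C|\mathcal B_j|$. By H\"older's inequality and the constraint, the integral of $\rho_j^\gamma$ over this hull is at least some $c>0$. The hulls shrink to $y_0$, which proves (b).

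\textbf{Case (a).} Put $\Delta^\pm:=\eta_j^\pm(ae_1)+\eta_j^\pm(-ae_1)-2\eta_j^\pm(0)$. The constraint and Lemma \ref{geo} give
\[
|\Delta^+-\Delta^-|=2|\eta_j^-(a^{1+\alpha}e_1)-\eta_j^-(0)|\ge ca^{1+\alpha}.
\]
Morrey's inequality gives $|\Delta^\pm|\le Ca^{1+\alpha}\|\nabla^2\eta_j\|_{L^q(aB^\pm)}$. Hence the limit of $|\nabla^2\eta_j|^q=\operatorname{tr}\mathbb M(\nabla^2\eta_j)$ has an atom at one of the two preimages of $y_0$.

By density, \eqref{stat} holds for $\xi=(\psi(\eta_j-\eta))\circ\eta_j^{-1}$ with $\psi\in C_c^\infty(\OS)$. Its right-hand side is then zero, so $\eta_j\to\eta$ in $W^{2,q}_{loc}(\OS)$. Thus the stationary form of \eqref{DElim} holds, with $\operatorname{tr}\Sigma(\{y_0\})>0$.

Since $\eta_j^+(D_1)=\eta_j^-(D_1)$, Lemma \ref{geo} shows that a fixed ball around $y_0$ contains no fluid for large $j$. Suppose that $(\eta,\rho,0)$ were a weak solution with zero defect. Then $\int\nabla\xi:d\Sigma=0$ for all $\xi$ supported in that ball. Take $\xi(y)=\varphi((y-y_0)/r)(y-y_0)$ and let $r\to0$. This gives $\operatorname{tr}\Sigma(\{y_0\})=0$, a contradiction.
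\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BKS} B. Bene\v sov\'a, M. Kampschulte, S. Schwarzacher. A variational approach to hyperbolic evolutions and fluid-structure interactions. \emph{J. Eur. Math. Soc.} 26 (2024). arXiv:2008.04796.
\bibitem{BrKS} D. Breit, M. Kampschulte, S. Schwarzacher. Compressible fluids interacting with 3D visco-elastic bulk solids. \emph{Math. Ann.} 390 (2024). arXiv:2108.03042.
\bibitem{BS} D. Breit, S. Schwarzacher. Compressible fluids interacting with a linear-elastic shell. \emph{Arch. Ration. Mech. Anal.} 228 (2018), 495--562.
\bibitem{CGK} A. \v Ce\v s\'ik, G. Gravina, M. Kampschulte. Inertial (self-)collisions of viscoelastic solids with Lipschitz boundaries. arXiv:2312.00431.
\bibitem{EG} A. Ern, J.-L. Guermond. Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes. \emph{Comput. Methods Appl. Math.} 16 (2016), 51--75.
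\bibitem{Fe} E. Feireisl. \emph{Dynamics of Viscous Compressible Fluids}. Oxford University Press, 2004.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.
\bibitem{HK} T. J. Healey, S. Kr\"omer. Injective weak solutions in second-gradient nonlinear elasticity. \emph{ESAIM Control Optim. Calc. Var.} 15 (2009), 863--871.
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.
\bibitem{KMT} M. Kampschulte, B. Muha, S. Trifunovi\'c. Global weak solutions to a 3D/3D fluid-structure interaction problem including possible contacts. arXiv:2304.11809.
\bibitem{KR} S. Kr\"omer, T. Roub\'i\v cek. Quasistatic viscoelasticity with self-contact at large strains. arXiv:1904.02423.
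\bibitem{Ku} P. Kuku\v cka. On the existence of finite energy weak solutions to the Navier--Stokes equations in irregular domains. \emph{Math. Methods Appl. Sci.} 32 (2009), 1428--1451.
\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol. 2}. Oxford University Press, 1998.
\bibitem{LZ} Y. Liu, P. Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830.
\bibitem{Ma} V. Maz'ya. \emph{Sobolev Spaces}, 2nd edition. Springer, 2011.
\bibitem{MR} A. Mielke, T. Roub\'i\v cek. Thermoviscoelasticity in Kelvin--Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} 238 (2020), 1--45.
\bibitem{NS} A. Novotn\'y, I. Stra\v skraba. \emph{Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.
\bibitem{Tr} S. Trifunovi\'c. Contact in fluid-plate interaction: formation and detachment. arXiv:2505.10508.
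\end{thebibliography}
\end{document}
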